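\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\kb}{\bar k}
\newcommand{\Fb}{\bar F}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title{Decidable Computably Categorical Fields\\ via Pairs of Fermat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every computable field, of any characteristic, has a computably categorical extension of transcendence degree one, which can be chosen to be regular or to be decidable. Over a perfect field that is not algebraic over a finite field, it can be both exactly when that field has a splitting algorithm. In particular, in each characteristic there is a decidable, computably categorical field which contains every countable field of that characteristic and has an infinite, intrinsically computable transcendence basis.
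\end{abstract}

\section{Introduction}

A countable structure may have many computable presentations, and a problem that is solvable in one of them may be unsolvable in another. Fr\"ohlich and Shepherdson \cite{FS56} discovered this phenomenon in fields. The following notions describe structures in which it does not occur.

\begin{definition}
Let $\mathcal A$ be a computable structure. We call $\mathcal A$ \emph{computably categorical} if each of its computable copies is computably isomorphic to it, and \emph{computably stable} if every isomorphism from $\mathcal A$ onto a computable structure is computable. A relation on $\mathcal A$ is \emph{intrinsically computable} if its image under every such isomorphism is computable.
\end{definition}

Ershov \cite{E77} proved that a computable algebraically closed field is computably categorical just when its transcendence degree is finite. Miller and Schoutens \cite{MS13} showed that this criterion fails for fields in general. They adjoined to $\Q$ generic points of infinitely many Fermat curves, and obtained a computably categorical field with an infinite, intrinsically computable transcendence basis. The general form of their theorem \cite[Theorem 3.5]{MS13} requires a finitely generated ground field of characteristic zero, and a family of curves whose rational points can be computed. Miller, Poonen, Schoutens and Shlapentokh \cite{MPSS18} later showed that fields of any given characteristic realize the computable-model-theoretic properties of arbitrary graphs. In particular, there are computably categorical fields of infinite transcendence degree in every characteristic. Kalimullin, Miller and Schoutens \cite{KMS19} used the Fermat curves to control the Turing degree of algebraic dependence.

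These computably categorical fields are built up from a small ground field, using transcendentals chosen for the purpose. Here we let the ground field $k$ be any computable field whatever. It might be algebraically closed of infinite transcendence degree, and it might have no splitting algorithm and no computable transcendence basis. We prove that \emph{$k$ has a regular, computably categorical extension $K$ of transcendence degree one}. Unless $k$ is algebraic over a finite field, which is an easy case, every element of $K$ is existentially definable from two fixed parameters, so that $K$ is computably stable (Theorem \ref{T:main}). If in addition $k$ is perfect and has a splitting algorithm, then $K$ can be made \emph{decidable}, and model complete over those parameters (Theorem \ref{T:dec}). Hence \emph{every computable field has a decidable, computably categorical extension of transcendence degree one}. As far as we know, no decidable computably categorical field of infinite transcendence degree was previously known. Proposition \ref{P:sharp} shows that the transcendence degree is optimal, and that neither the splitting algorithm nor the use of parameters can be dispensed with.

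The field $K$ is the union of a tower of finite extensions of $k(t)$. As in \cite{MS13}, we recognize elements by means of curves that have only finitely many points and do not cover one another. Our curves consist of pairs of Fermat points $(y_0,y_1)$, $(y_2,y_3)$ for which $y_2^n-y_0^n$ is a prescribed translate of $t$. The difficulty is that we may not adjoin generic points, since these would raise the transcendence degree. Section \ref{sec:AG} shows how to specialize a generic point to an algebraic one without creating unwanted points on the curves. Section \ref{sec:cc} builds the field, Section \ref{sec:dec} makes it decidable, and Section \ref{sec:basis} treats transcendence bases.

Several ideas come from other work. The height bound in Lemma \ref{L:height} is Mason's argument \cite{M84}. Proposition \ref{P:restrict} belongs to the family of restriction theorems in \cite{GHMS05}, \cite{GS13} and \cite{Q22}, and the idea of degenerating to a pair of hyperplane sections is taken from Graber and Starr \cite{GS13}. Those theorems concern very general curves, whereas over a countable field we need a Zariski open condition. The axioms in Section \ref{sec:dec} are modeled on the curve-excluding fields of Johnson and Ye \cite{JY23}, who exclude points on one curve in characteristic zero. We handle infinitely many curves, in any characteristic, in a model algebraic over $k(t)$. There are also non-effective precedents for working over an arbitrary ground field. Dugas and G\"obel \cite{DG87} prescribe the automorphism group of an extension. Shlapentokh and Videla \cite{SV11}, following Ziegler, make prescribed subsets of $k$ first-order definable in an extension of transcendence degree one, by formulas with universal quantifiers.

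Our conventions are as follows. A computable field is \emph{decidable} if its elementary diagram is computable, and has a \emph{splitting algorithm} if irreducibility of polynomials in one variable is decidable over it. An extension of $k$ is \emph{regular} if it is linearly disjoint from $\kb$ over $k$. We use Rabin's theorem \cite{R60}: a computable field $k$ embeds computably in a computable algebraic closure $\kb$, and the image is a computable set if and only if $k$ has a splitting algorithm.

\section{Geometric preliminaries}\label{sec:AG}

Let $k$ be a field of characteristic $p\geq0$ that is not algebraic over a finite field. Put $c=2$ if $p=0$, and otherwise fix $c\in k$ transcendental over $\mathbb F_p$. The subfield $k_0$ generated by $c$ is infinite. Let $t$ be transcendental over $k$, and let $\Omega$ be an algebraic closure of $k(t)$.

We recall some facts about a smooth projective curve $\Phi$ of genus at least two over an algebraically closed field. Let $\varphi\colon Z\to\Phi$ be a nonconstant morphism from a connected reduced projective curve. The pullback of the tangent bundle is trivial on the contracted components of $Z$ and has negative degree on the others. Hence
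\begin{equation}\label{E:rigid}
H^0(Z,\varphi^*T_\Phi)=0.
\end{equation}
Morphisms of bounded degree between projective curves, also in families, are parametrized by a scheme of finite type, and the group in \eqref{E:rigid} is its tangent space at $\varphi$ (see \cite[I.1--I.2]{K96}). So a smooth $Z$ has only finitely many nonconstant morphisms of bounded degree to $\Phi$, and no others appear over a larger ground field. For the same reason, a nonconstant rational map from a product of curves to $\Phi$ factors through exactly one projection. Finally, $\Phi$ contains no rational curves, so a curve of this genus gains no points in a purely transcendental extension.

\subsection{Pairs of Fermat points}

Let $n_1<n_2<\cdots$ be the primes that are at least $5$ and different from $p$, and put $\tau_j=t-c^j$ for $j\geq 1$. Writing $n=n_j$, define the affine curve $C_j$ over $k_0(t)$ by
\[
Y_0^n+Y_1^n=1,\qquad Y_2^n+Y_3^n=1,\qquad Y_2^n-Y_0^n=\tau_j .
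\]
It has two projections to the projective Fermat curve $\Phi_j$ of degree $n$. Put $x=Y_0^n$. The function field of $C_j$ is obtained by adjoining $n$-th roots of the functions $\pm(x-\sigma)$, where $\sigma$ runs over
\[
\Sigma_j=\{0,\,1,\,-\tau_j,\,1-\tau_j\}.
\]
The value $x(P)$ determines a point $P$ up to multiplying its coordinates by $n$-th roots of unity.

The closure of $C_j$ in $\PP^4$ is the preimage of a line under the map raising each coordinate to the $n$-th power. For any value of $\tau_j$ other than $0$ and $\pm1$, this line meets the five coordinate hyperplanes in distinct points. The preimage is then a smooth complete intersection, hence geometrically irreducible. Its genus is at least two, since it covers $\Phi_j$.

For an element $z$ of a function field in one variable over a field $\kappa$, the \emph{height} $h(z)$ is the degree over $\kappa$ of its divisor of poles.

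\begin{lemma}\label{L:height}
Let $L\supseteq k_0(t)$ be a function field in one variable over $\kappa\supseteq k_0$, and let $D$ be a $k_0$-linear derivation of $L$ with $Dt=1$. Let $\Delta$ be an effective divisor such that $v(Dz)\geq -v(\Delta)$ for all places $v$ and all $z$ with $v(z)\geq0$. Then
\[
h(x(P))\leq 3\deg\Delta+h(t)\qquad\text{for all $j$ and all $P\in C_j(L)$.}
\]
\end{lemma}
\begin{proof}
Since $D\tau_j=1$, we may choose $z\in\{x(P),x(P)+\tau_j\}$ with $Dz\neq0$. Let $N$ be the sum of the places at which $z$ takes one of the values $0,1,\infty$. Both $z$ and $1-z$ are $n_j$-th powers, so $\deg N\leq \frac35h(z)$. The logarithmic derivatives $Dz/z$ and $D(1-z)/(1-z)$ have poles bounded by $N+\Delta$, and their quotient is $(z-1)/z$. Hence $h(z)\leq\deg N+\deg\Delta$, and so $h(z)\leq3\deg\Delta$.
\end{proof}

\begin{lemma}\label{L:bound}
There is a computable function $\beta$ with the following property. Let $\kappa\supseteq k_0$, and let $L=\kappa(X)(\theta)$, where the minimal polynomial $f\in\kappa[X,Y]$ of $\theta$ is monic and separable in $Y$ and has total degree at most $\delta$. Suppose either that $t=X$, or that $t\in\kappa$ and $\kappa$ has a $k_0$-linear derivation with $Dt=1$. Then for all $j$ and all $P\in C_j(L)$ we have $h(x(P))\leq\beta(\delta)$. Moreover each coordinate of $P$, written in the power basis of $\theta$, has coefficients in $\kappa(X)$ of degree at most $\beta(\delta)$.
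\end{lemma}
\begin{proof}
In the first case take $D=d/dX$. In the second, extend $D$ by $DX=0$. Either way $D$ extends to $L$ and preserves both $A=\kappa[X]$ and $\kappa[1/X]$.

Let $A'$ be the integral closure of $A$ in $L$, and put $\dd=(\partial f/\partial Y)(X,\theta)$. Then $\dd A'\subseteq A[\theta]$ and $\dd D\theta\in A[\theta]$. By the quotient rule, $\dd^3D$ preserves $A'$, and hence its localizations. The same argument applies to $\kappa[1/X]$ and $\theta/X^\delta$, with $\dd$ replaced by $\dd'=\dd/X^{\delta(e-1)}$, where $e=\deg_Yf$. So in Lemma \ref{L:height} we may take $\Delta$ to be three times the sum of the zero divisors of $\dd$ and $\dd'$. Since $h(X),h(\theta)\leq\delta$, we get a computable bound on $h(x(P))$, and hence on the height of each coordinate $y$ of $P$.

The trace to $\kappa(X)$ of an element of height $h$ has degree at most $h$. If $y=\sum_{i<e} b_i\theta^i$, then the $b_i$ solve the nonsingular system $\operatorname{Tr}(y\theta^m)=\sum_ib_i\operatorname{Tr}(\theta^{i+m})$, $m<e$. Cramer's rule bounds their degrees.
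\end{proof}

\begin{lemma}\label{L:finite}
Let $\kappa\supseteq k_0$ be algebraically closed, and let $L$ be a finite separable extension of $\kappa(t)$. Then $C_j(L)$ is finite, and does not grow when the constant field $\kappa$ is enlarged. If $\kappa$ is computable, then $C_j(L)$ can be computed from $j$ and an equation for $L$.
\end{lemma}
\begin{proof}
For $P\in C_j(L)$, one of $x(P)$ and $x(P)+\tau_j$ is nonconstant. So one projection of $P$ is a nonconstant morphism to $\Phi_j$ from the curve with function field $L$. This morphism determines $x(P)$, and it has bounded degree by Lemma \ref{L:bound}. The first two assertions follow. By the same lemma, the existence of a point outside a given finite list is a first-order statement about $\kappa$, and so it is decidable. We search for points until that statement becomes false.
\end{proof}

\begin{lemma}\label{L:extend}
Let $R$ be the local ring of a point on a smooth curve over an algebraically closed field containing $k_0$. Let $\Z$ be a flat projective curve over $R$, with smooth geometrically irreducible generic fiber and reduced nodal special fiber. Every morphism from the generic fiber to $\Phi_j$ extends to $\Z$. It is constant on the generic fiber if and only if the extension is constant on the special fiber.
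\end{lemma}
\begin{proof}
The surface $\Z$ is normal, and its singularities are resolved by chains of rational curves. Blowing up finitely many further points makes the map a morphism. All the exceptional curves are rational, so the morphism contracts them, and it descends to $\Z$. The pullback of an ample line bundle has the same degree on both fibers, which gives the last statement.
\end{proof}

The next lemma says that our family is non-covering in the sense of \cite{MS13}.

\begin{lemma}\label{L:noncov}
If $i\neq j$ and $k(t)\subseteq F\subseteq\Omega$, then $C_i(F(C_j))=C_i(F)$.
\end{lemma}
\begin{proof}
Suppose that $P=(y_0,\dots,y_3)$ is a nonconstant point of $C_i$ over $\Omega(C_j)$. Choose a finite extension of $\kb(t)$ over which $P$ is defined and which contains an $n_i$-th root $\rho$ of $\tau_i$. Let $R$ be its local ring at a place above $t=c^i$. There $\tau_j$ takes the value $c^i-c^j\notin\{0,\pm1\}$, so the projective closure $\Z$ of $C_j$ over $R$ has a smooth irreducible special fiber.

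Both $(y_0,y_1)$ and $(-y_0/\rho,\,y_2/\rho)$ are nonconstant points of $\Phi_i$. By Lemma \ref{L:extend}, both $y_0$ and $y_0/\rho$ restrict to nonconstant functions on the special fiber. This is impossible, because $\rho$ vanishes there. So every point is constant, and $F(C_j)\cap\Omega=F$ finishes the proof.
\end{proof}

\subsection{Restriction to general curves}

Let $\X$ be an integral projective variety of dimension $r+1\geq2$ over $\kb$. Let $W$ be a space of global sections of a line bundle on $\X$, without base points. We call $W$ \emph{admissible} if the morphism it defines is generically unramified and $r$ general members of $W$ cut out a smooth curve. Write $W^2$ for the span of the products of two members of $W$. For $s\in(W^2)^r$, let $Z_s$ be the common zero scheme.

\begin{proposition}\label{P:restrict}
Let $W$ be admissible, and suppose that the function field $E$ of $\X$ contains $t$, with $dt\neq0$. Fix $j$. Then $C_j(E)$ is finite, and the following hold for all $s$ in a dense open subset of $(W^2)^r$. The scheme $Z_s$ is a smooth irreducible curve, its function field $L_s$ is finite and separable over $\kb(t)$, and restriction to $Z_s$ is a bijection $C_j(E)\to C_j(L_s)$.
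\end{proposition}
\begin{proof}
Consider $m$ independent generic members of $W$ (or of $W^2$), over the field generated by their coefficients. Since there are no base points, the pairs consisting of a point of $\X$ and $m$ members vanishing there form a vector bundle over $\X$. The common zero scheme of the generic members is the generic fiber of its projection to the space of $m$-tuples. So this scheme is empty for $m=r+2$. For $m\leq r+1$ it is integral, with function field purely transcendental over $E$.

Because the morphism is generically unramified, the differentials of the $m$ local equations are generic cotangent vectors at the generic point of $\X$. So for $m=r+1$ the zero scheme is finite \'etale, and for $m=r$ it is a curve on which $dt\neq0$. By Bertini's theorem \cite{J83}, which holds for any morphism to projective space with image of dimension greater than $r$, this curve is geometrically irreducible.

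\smallskip\noindent\emph{Step 1: a degeneration.}
Take independent generic members $l_{i1},l_{i2}\in W$ and $q_i\in W^2$ for $1\leq i\leq r$. Let $\kappa$ be the algebraic closure of the field generated over $\kb$ by their coefficients. For an indeterminate $\varepsilon$, the sections
\[
s_i=l_{i1}l_{i2}-\varepsilon q_i\qquad(1\leq i\leq r)
\]
form a generic point $s$ of $(W^2)^r$. Let $P$ be a point of $C_j$ over the function field of $Z_s$, with constants extended to $\overline{\kappa(\varepsilon)}$. We will show that $P$ comes from $C_j(E)$.

Choose a finite extension of $\kappa(\varepsilon)$ over which $P$ is defined, and let $R$ be its local ring at a place above $\varepsilon=0$. The $s_i$ define a scheme $\Z$ over $R$. Its special fiber is the union of the smooth irreducible curves
\[
Z_\alpha\colon\ l_{1\alpha_1}=\dots=l_{r\alpha_r}=0\qquad(\alpha\in\{1,2\}^r).
\]
The variety $\X$ is smooth along these curves, since they are smooth complete intersections in it. Hence $\Z$ is flat over $R$. Distinct $Z_\alpha$ and $Z_\beta$ meet exactly when $\alpha$ and $\beta$ differ in one place, and then they meet transversally. So the special fiber is connected, reduced and nodal. The $q_i$ do not vanish at the nodes, so the generic fiber is smooth.

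By Lemma \ref{L:extend}, $P$ extends to a morphism $\varphi\colon\Z\to\Phi_j\times\Phi_j$. It is nonconstant on the generic fiber, and hence on some $Z_\alpha$.

Let $k_\alpha$ be the field generated over $\kb$ by the coefficients of the equations of $Z_\alpha$, and let $M_\alpha$ be the function field of $Z_\alpha$ over $k_\alpha$. Since $t$ is regular at the generic point of $Z_\alpha$, there are two possibilities. Either $P$ restricts to a point $P_\alpha\in C_j(\kappa(Z_\alpha))$, or $\varphi$ contracts $Z_\alpha$ to a pair of points at infinity. In the first case Lemma \ref{L:finite} shows that the coordinates of $P_\alpha$ lie in $M_\alpha\otimes_{k_\alpha}\overline{k_\alpha}$. They are then regular at the nodes on $Z_\alpha$, because these nodes are generic points of $Z_\alpha$ over $k_\alpha$. So the first case also holds for each neighbor of $\alpha$. It holds for some $\alpha$, and therefore for all.

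\smallskip\noindent\emph{Step 2: the $P_\alpha$ are one point of $C_j(E)$.}
If two fields $A_1,A_2$ are linearly disjoint over $k_*$, and $k_*\subseteq A_i'\subseteq A_i$, then the tower property of linear disjointness gives
\begin{equation}\label{E:disjoint}
A_1A_2'\cap A_1'A_2=A_1'A_2'.
\end{equation}
This applies whenever $k_*$ is algebraically closed and $A_1,A_2$ are algebraically independent over it.

Fix $\alpha$. For $I\subseteq\{1,\dots,r\}$, take the algebraic closure of $\kb(l_{i\alpha_i}:i\notin I)$, adjoin the coefficients of the $l_{i\alpha_i}$ with $i\in I$, and call the result $G_I$. By \eqref{E:disjoint}, $G_I\cap G_J=G_{I\cup J}$ for disjoint $I$ and $J$. Hence $\bigcap_iG_{\{i\}}=k_\alpha$.

Let $\beta$ differ from $\alpha$ in the place $i$ only. Put $l=l_{i\alpha_i}$ and $l'=l_{i\beta_i}$, so that $k_\alpha(l')=k_\beta(l)$. Over this field, $Z_\alpha\cap Z_\beta$ is the spectrum of a field $N$ containing $M_\alpha$ and $M_\beta$. Each coordinate $y$ of $P_\alpha$ agrees on the nodes with the corresponding coordinate of $P_\beta$. Their common value in $N\otimes_{k_\alpha(l')}\kappa$ therefore lies in
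\[
N\otimes_{k_\alpha(l')}\bigl(\overline{k_\alpha}(l')\cap\overline{k_\beta}(l)\bigr)
=N\otimes_{k_\alpha(l')}G_{\{i\}}(l')=N\otimes_{k_\alpha}G_{\{i\}},
\]
by \eqref{E:disjoint} again. Since also $y\in M_\alpha\otimes_{k_\alpha}\overline{k_\alpha}$, we get $y\in M_\alpha\otimes_{k_\alpha}G_{\{i\}}$. This holds for every $i$, so $y\in M_\alpha$.

Now $M_\alpha$ is purely transcendental over $E$, so $P_\alpha\in C_j(E)$. The nodes lie above the generic point of $\X$, so neighboring $\alpha$ give the same point of $C_j(E)$. Thus all the $P_\alpha$ equal a single $P_0\in C_j(E)$.

\smallskip\noindent\emph{Step 3: return to the generic fiber.}
By Lemma \ref{L:extend}, $P_0$ also defines a morphism $\varphi_0\colon\Z\to\Phi_j\times\Phi_j$. It agrees with $\varphi$ on the special fiber. One of the two components of $\varphi$ is nonconstant there. By \eqref{E:rigid}, that component agrees with the corresponding component of $\varphi_0$ modulo every power of the maximal ideal of $R$, so the two are equal. Hence $x(P)=x(P_0)$, and $P$ differs from $P_0$ only by roots of unity. So $P$ comes from $C_j(E)$.

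Restriction to the geometric generic curve is clearly injective, so it is bijective. In particular $C_j(E)$ is finite, by Lemma \ref{L:finite}.

\smallskip\noindent\emph{Step 4: from generic to general.}
Over a dense open set $O\subseteq(W^2)^r$, the $Z_s$ form a smooth family of irreducible curves of some genus $g$. After shrinking $O$, we may assume that $t$ and the coordinates of the points of $C_j(E)$ are morphisms from the family to $\PP^1$. We may also assume that these points restrict to distinct points of each $C_j(L_s)$, and that $dt\neq0$ on each $Z_s$.

Apply Lemma \ref{L:height} to $L_s$, with $D=d/dt$ and with $\Delta$ the zero divisor of $dt$. As $\deg\Delta\leq 2g-2+2h(t)$, the points of $C_j(L_s)$ are quadruples of morphisms $Z_s\to\PP^1$ of degree bounded independently of $s$. Such quadruples are parametrized by a scheme of finite type over $O$. Those that are points of $C_j$ but not restrictions form a constructible subset. Its image in $O$ is constructible, and misses the generic point by Step 3. We remove the closure of this image from $O$.
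\end{proof}

\section{Construction of a computably categorical extension of transcendence degree one}\label{sec:cc}

From now on $k$ is computable. A \emph{stage field} is a finite separable extension $F$ of $k(t)$ that is regular over $k$. We write $\Fb$ for $F\otimes_k\kb$. The stage fields are exactly the fields $k(t)[Y]/(f)$ with $f\in k[t,Y]$ absolutely irreducible, and monic and separable in $Y$. These conditions on $f$ are decidable, so we can list all stage fields and all $k(t)$-embeddings between them. We can also compute each $C_j(\Fb)$, by Lemma \ref{L:finite}. None of this needs a splitting algorithm for $k$.

The following lemma ties a given element $a$ to a point of $C_j$, by an equation whose coefficients involve only $t$ and $c$.

\begin{lemma}\label{L:mark}
Let $F$ be a stage field, let $a\in F^\times$, let $g\in\Fb[X]$ satisfy $g(a)\neq0$, and let $j\geq1$. Then there are a stage field $F'\supseteq F$ and a polynomial $Q\in k_0[T,U]$ with $Q(t,0)\neq0$ such that:
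\begin{enumerate}
\item[(i)] $C_i(\overline{F'})=C_i(\Fb)$ for all $i<j$, where $\overline{F'}=F'\otimes_k\kb$;
\item[(ii)] $Q(t,a\,x(P))=0$ for some $P\in C_j(F')$;
\item[(iii)] $Q(t,X\,x(P))$ is coprime to $g(X)$ for every $P\in C_j(\overline{F'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $E=\Fb(C_j)$ and $u=ax\in E$. Let $B$ be the smooth projective curve over $\kb$ with function field $\Fb$, and let $\X$ be the normalization of $B\times\PP^1_u$ in $E$. The map $(t,u)\colon\X\to\PP^1\times\PP^1$ is finite and separable. Let $W$ be the pullback of the space of forms of bidegree $(1,1)$.

We check that $W$ is admissible. A general member is the preimage of the graph $\Gamma\subset B\times\PP^1$ of a M\"obius function of $t$. The cover $\X\to B\times\PP^1$ is obtained by extracting $n_j$-th roots of the functions $\pm(u/a-\sigma)$, for $\sigma\in\Sigma_j$. The components of their divisors are fibers and sections over $B$. A general $\Gamma$ avoids the points where two components meet. It is transversal to the fibers because it is a section. It is transversal to the sections by Bertini's theorem, because $B\to\PP^1_t$ is separable. So, \'etale locally along $\Gamma$, each sheet of the cover either is trivial or extracts an $n_j$-th root of the equation of a smooth curve transversal to $\Gamma$. Hence the preimage of $\Gamma$ is smooth.

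The space $W^2$ consists of the polynomials $Q(t,u)$ of degree at most two in each variable. We apply Proposition \ref{P:restrict} to $C_1,\dots,C_j$, and impose one more open condition to obtain (iii).

Let $P\in C_j(E)$, and let $a'\in\Omega$ be a root of $g$. We claim that $a'x(P)\neq u$. Otherwise $x(P)=\lambda x$, with $\lambda=a/a'\neq1$. Then $\pm(\lambda x-\sigma)$ is an $n_j$-th power for each $\sigma\in\Sigma_j$, so $\Omega(C_j)$ is ramified over $x=\sigma/\lambda$. The finite branch points are the elements of $\Sigma_j$, so $\lambda\Sigma_j=\Sigma_j$. Thus $\lambda$ is a root of unity lying in $\Sigma_j$. The only such element is $1$, and the claim follows.

By the claim, the linear form $Q\mapsto Q(t,a'x(P))$ is not a multiple of $Q\mapsto Q(t,u)$. So the product $\prod_{a'}Q(t,a'x(P))$, taken over the roots of $g$ with multiplicity, is nonzero when $Q$ is generic subject to $Q(t,u)=0$. That is, the product is a nonzero function on the generic curve $Z_Q$. It is therefore nonzero on $Z_Q$ for all $Q$ in a dense open set. This gives finitely many open conditions, one for each $P\in C_j(E)$.

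Since $k_0$ is infinite, some $Q\in k_0[T,U]$ satisfies all these conditions and has nonzero coefficients of $U^0$ and $U^2$. Let $F'$ be the quotient of the coordinate ring $F[C_j]$ by $Q(t,ax)$. Then $F'\otimes_k\kb$ is the coordinate ring of the generic fiber of $Z_Q\to B$, which is the field $L_Q$. So $F'$ is a stage field, and its tautological point gives (ii). Proposition \ref{P:restrict} and Lemma \ref{L:noncov} give (i). Every point of $C_j(L_Q)$ is restricted from $C_j(E)$, so the last open conditions give (iii).
\end{proof}

Conditions (i)--(iii) are decidable, so we can find $F'$ and $Q$ by searching. Since $F'\cap\Fb=F$, condition (i) implies that $C_i(F')=C_i(F)$ for $i<j$.

\begin{theorem}\label{T:main}
Let $k$ be a computable field that is not algebraic over a finite field. Then $k$ is a computable subfield of a computable field $K$, regular of transcendence degree one over $k$, with the following property. Each $a\in K$ is the unique solution of an existential formula $\psi_a(X)$ with parameters $t$ and $c$, and $\psi_a$ can be computed from $a$. In particular, $K$ is computably stable, and hence computably categorical.
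\end{theorem}
\begin{proof}
We build stage fields $k(t)=F_0\subseteq F_1\subseteq\cdots$ and integers $1=j_0\leq j_1\leq\cdots$ such that
\begin{equation}\label{E:frozen}
C_i(F_{s+1})=C_i(F_s)\qquad\text{for all }i<j_s .
\end{equation}
At stage $s$ we attend to one element $a\in F_s^\times$, in an order that eventually reaches every nonzero element of every $F_s$. Put $j=j_s$.

First apply Lemma \ref{L:mark} to $F_s$, $a$ and $j$ with $g=1$, obtaining $F'$ and $Q$. The polynomial
\[
\prod_{P\in C_j(\overline{F'})}Q(t,X\,x(P))
\]
is nonzero, because $Q(t,0)\neq0$. Remove all its factors $X-a$, and call the result $g$. Apply the lemma again, to $F'$, $a$, this $g$, and $j+1$. This gives $F_{s+1}$ and $Q'$. Put $j_{s+1}=j+2$, and let $\psi_a(X)$ be
\[
(\exists P\in C_j)\,[Q(t,X\,x(P))=0]\ \ \&\ \ (\exists P\in C_{j+1})\,[Q'(t,X\,x(P))=0].
\]
After clearing denominators, this involves no parameters other than $t$ and $c$. For $\psi_0$ take $X=0$.

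The construction is effective, so $K=\bigcup_sF_s$ is a computable field in which $k$ is computable. It is regular over $k$ and algebraic over $k(t)$.

By (ii), $\psi_a(a)$ holds. By (i) and \eqref{E:frozen}, $C_j(K)=C_j(F')$ and $C_{j+1}(K)=C_{j+1}(F_{s+1})$. So if $\psi_a(b)$ holds in $K$, the first conjunct shows that $b=a$ or $g(b)=0$. The second conjunct and (iii) show that $g(b)\neq0$. Hence $b=a$.

Finally, let $\iota$ be an isomorphism from $K$ onto a computable field. Given the two elements $\iota(t)$ and $\iota(c)$, we compute $\iota(a)$ by searching for a solution of $\psi_a$ with these parameters.
\end{proof}

The last paragraph relativizes: any isomorphism from $K$ onto a field with domain $\omega$ is computable from the atomic diagram of that field. In characteristic zero $c=2$, so $t$ is the only parameter.

\section{A decidable extension}\label{sec:dec}

In this section $k$ is also perfect and has a splitting algorithm. We add stages to the construction which give points to all the varieties that can have them.

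By a \emph{hypersurface} over a field $M$ we mean the zero set $V$ of an absolutely irreducible polynomial $f\in M[X_1,\dots,X_r,Y]$ that is monic and separable in $Y$, where $r\geq1$. Every finitely generated regular extension of $M$, other than $M$ itself, is of the form $M(V)$. The set $V(M)$ is Zariski dense if and only if, for each nonzero $g\in M[X_1,\dots,X_r]$, it contains a point where $g\neq0$.

\begin{lemma}\label{L:point}
Let $V$ be a hypersurface over a stage field $F$, and let $g\in F[X_1,\dots,X_r]$ be nonzero. Suppose that $C_i(F(V))=C_i(F)$ for all $i<j$. Then there is a stage field $F'\supseteq F$ over which $V$ has a point with $g\neq0$, and such that $C_i(F')=C_i(F)$ for all $i<j$.
\end{lemma}
\begin{proof}
The field $F(V)$ is regular over $k$ and separable over $k(t)$. Choose a normal projective model $\X$ of it over $k$, and a very ample system $W$ defined over $k$. Since $k$ is perfect, $\X$ remains normal over $\kb$, so its singular locus has codimension at least two. By Bertini's theorem, $W$ is admissible.

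Since $k$ is infinite, there is a $k$-rational $s$ that satisfies Proposition \ref{P:restrict} for all $i<j$. We may also require that $Z_s$ meet an open set on which $X_1,\dots,X_r,Y$ and $1/g$ are regular. Then $F'=k(Z_s)$ is a stage field. The local ring of $\X$ along $Z_s$ is normal and contains $k(t)$, so it contains $F$. Thus $F\subseteq F'$, and the residues of $X_1,\dots,X_r,Y$ give the required point.

The bijection $C_i(F(V)\otimes_k\kb)\to C_i(\overline{F'})$ commutes with $\operatorname{Gal}(\kb/k)$. Taking fixed points gives $C_i(F')=C_i(F)$.
\end{proof}

By Rabin's theorem, each stage field $F$ is now a computable subset of $\Fb$. So we can compute $C_i(F)$.

We alternate the stages of Theorem \ref{T:main} with stages that attend to a pair $(V,g)$ over $F_s$, so that every pair over $K$ is eventually reached. At such a stage we run two searches at once. One looks for a point in $C_i(F_s(V))\setminus C_i(F_s)$ with $i<j_s$. The other looks for a field $F'$ as in Lemma \ref{L:point}, with $j=j_s$. By that lemma, at least one search succeeds. We put $F_{s+1}=F_s$ if the first one finishes first, and $F_{s+1}=F'$ otherwise. In both cases $j_{s+1}=j_s$.

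These stages respect \eqref{E:frozen}, so the proof of Theorem \ref{T:main} still applies. The numbers $m_j=|C_j(K)|$ are finite and computable from $j$. Furthermore, for every pair $(V,g)$ over $K$,
\begin{equation}\label{E:closed}
\text{$V(K)$ has a point with $g\neq0$,\quad or\quad $C_j(K(V))\neq C_j(K)$ for some $j$.}
\end{equation}
The next lemma turns the second alternative into a first-order condition.

\begin{lemma}\label{L:fo}
Let $V$ be a hypersurface over $K$ of degree at most $\delta$, and suppose that $P\in C_j(K(V))\setminus C_j(K)$. Then $j\leq\beta(\delta)$. Moreover, the coordinates of $P$, written in the power basis of $Y$, have coefficients of degree at most $\beta(\delta)$ in each $X_i$.
\end{lemma}
\begin{proof}
The derivation $d/dt$ of $k(t)$ extends to $K$, and then to each of the fields $\kappa_i=K(X_m:m\neq i)$. Lemma \ref{L:bound} over $\kappa_i$ bounds the degrees in $X_i$. The element $x(P)$ is transcendental over $K$, and hence over some $\kappa_i$. It is an $n_j$-th power, so its height over that $\kappa_i$ satisfies $j\leq n_j\leq h(x(P))\leq\beta(\delta)$.
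\end{proof}

Let $\T$ be the theory, in the language of rings with constants $t$ and $c$, that says the following about a field $M$.
\begin{enumerate}
\item[(T1)] The pair $(t,c)$ satisfies the same quantifier-free formulas as in $K$. If $p>0$, then $t$ is a $p$-basis of $M$.
\item[(T2)] $C_j(M)$ has exactly $m_j$ elements, for each $j$.
\item[(T3)] For all $r$ and $\delta$, and every pair $(V,g)$ over $M$ with $\dim V=r$ and degrees at most $\delta$, one of the following holds. Either $V(M)$ has a point with $g\neq0$, or for some $j\leq\beta(\delta)$ there is a point of $C_j(M(V))\setminus C_j(M)$ within the degree bounds of Lemma \ref{L:fo}.
\end{enumerate}
Each instance of (T3) quantifies over finitely many coefficients, and absolute irreducibility is expressed by a quantifier-free formula that can be found effectively. So $\T$ is a computably enumerable first-order theory. The field $K$ satisfies (T1) because it is separable algebraic over $k(t)$ and $k$ is perfect. It satisfies (T3) by \eqref{E:closed} and Lemma \ref{L:fo}. So $K$ is a model of $\T$.

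\begin{theorem}\label{T:dec}
If the field $k$ in Theorem \ref{T:main} is perfect and has a splitting algorithm, then $K$ can be chosen to be decidable, with $(K,t,c)$ model complete.
\end{theorem}
\begin{proof}
Let $M\subseteq M'$ be models of $\T$. By (T2), $C_j(M')=C_j(M)$ for all $j$. By (T1), the extension $M'/M$ is separable.

We claim that $M$ is algebraically closed in $M'$. Suppose that $L\subseteq M'$ has finite degree $e\geq2$ over $M$. Let $V_0$ be the Weil restriction of $C_1$ from $L$ to $M$. Over a separable closure of $M$ it becomes $C_1^e$, and the Galois group permutes the $e$ projections transitively. A nonconstant rational map from $V_0$ to $C_j$ factors through exactly one projection, so it cannot be defined over $M$. Thus $C_j(M(V_0))=C_j(M)$ for all $j$. Since $V_0$ is birational to a hypersurface, (T3) shows that $V_0(M)=C_1(L)$ is infinite. This contradicts (T2) in $M'$.

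So $M'/M$ is regular. Every finitely generated intermediate field other than $M$ is therefore some $M(V)$, and $C_j(M(V))=C_j(M)$ for all $j$. By (T3), $V(M)$ is Zariski dense, so $M$ is existentially closed in $M(V)$. Hence $M$ is existentially closed in $M'$. By Robinson's test, $\T$ is model complete.

Given a formula, we can now search the consequences of $\T$ for existential formulas equivalent to it and to its negation. To decide the formula at a tuple from $K$, we search $K$ for a witness to one of the two.
\end{proof}

We can now remove all hypotheses on the ground field.

\begin{corollary}\label{C:all}
Every computable field $k$ has a regular computably categorical extension of transcendence degree one. It also has a decidable computably categorical extension of transcendence degree one. In both cases the embedding of $k$ is computable.
\end{corollary}
\begin{proof}
If $k$ is not algebraic over a finite field, apply Theorem \ref{T:main} to $k$ and Theorem \ref{T:dec} to $\kb$.

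Otherwise use $k(t)$ and its algebraic closure. The latter is decidable, and is computably categorical by \cite{E77}. In a computable copy of $k(t)$, the algebraic elements form a computably enumerable copy of $k$. As $k$ is normal over $\mathbb F_p$, we can compute an isomorphism onto this copy one element at a time. We then send $t$ to a generator of the whole field over it.
\end{proof}

These results are sharp in three respects.

\begin{proposition}\label{P:sharp}
Let $k$ be a computable field.
\begin{enumerate}
\item[(a)] If $k$ is algebraically closed of infinite transcendence degree, then no algebraic extension of $k$ is computably categorical.
\item[(b)] If $k$ embeds computably in a decidable regular extension, then $k$ has a splitting algorithm.
\item[(c)] If $k$ is algebraically closed, then no element of an extension of $k$, outside $k$, is existentially definable with parameters from $k$.
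\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is Ershov's theorem. For (b), a polynomial over $k$ is irreducible if and only if it is irreducible over the regular extension. For (c), $k$ is existentially closed in every extension, so an existential formula over $k$ that has a solution has one in $k$.
\end{proof}

\section{Transcendence bases}\label{sec:basis}

In a computably stable field, every computable relation is intrinsically computable. So a suitable choice of $k$ strengthens both main results of \cite{MS13} at once.

\begin{corollary}
For each characteristic there is a decidable, computably stable field which contains a copy of every countable field of that characteristic and has an infinite, intrinsically computable transcendence basis.
\end{corollary}
\begin{proof}
Let $k$ be a computable algebraically closed field of that characteristic with an infinite computable transcendence basis $A$. Every countable field of the same characteristic embeds in $k$. In the field $K$ of Theorem \ref{T:dec}, the set $A\cup\{t\}$ is a computable transcendence basis.
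\end{proof}

A computable field with no computable transcendence basis in any computable copy was first constructed in \cite{KMS19}. This too is compatible with decidability.

\begin{corollary}
There is a decidable, computably stable field none of whose computable copies has a computable transcendence basis.
\end{corollary}
\begin{proof}
By \cite{MN79}, some computable field $k$ has no computable transcendence basis. Apply Theorem \ref{T:dec} to $\kb$. If a computable copy of $K$ had a computable transcendence basis, then algebraic independence would be decidable in that copy. It would then be decidable in $K$, by computable stability, and so in $k$. This would yield a computable transcendence basis of $k$.
\end{proof}

\section{Questions}

For an imperfect ground field, Corollary \ref{C:all} gives a regular extension and a decidable extension, but we have not obtained both properties together. A splitting algorithm is necessary, and so is an algorithm for $p$-independence. Are these sufficient? We used perfection to find smooth curves and descend their points in Lemma \ref{L:point}, and to make extensions of models of $\T$ separable. Our proof of Theorem \ref{T:dec} also leaves out the fields algebraic over $\mathbb F_p$, because it needs the infinite, finitely generated subfield $k_0$.

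It would also be interesting to have an analogue of Lemma \ref{L:point} with number fields in place of stage fields. Suppose that $C$ is a curve of genus at least two over a number field $F$, and that a geometrically integral variety $V$ has no nonconstant rational map to $C$ over $F$. Must $V$ acquire a point in some finite extension $F'$ with $C(F')=C(F)$?

\end{document}
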